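\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\op}{\operatorname}
\newcommand{\Sat}[1][g]{\mathcal A_{#1}^{\op{Sat}}}
\newcommand{\Sym}{\op{Sym}}
\newcommand{\SL}{\op{SL}}
\newcommand{\SO}{\op{SO}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Tautological degrees of $IH^*(\Sat)$]{The degrees in which the intersection cohomology of the Satake compactification of $\mathcal A_g$ is tautological}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all degrees in which the intersection cohomology of $\Sat$ equals the tautological ring, for $g\le16$ and for $g\ge28$. In each of the eleven remaining genera we show that there are just two possible answers, and that one value of a known dimension formula decides between them. In particular, there are classes of odd degree if and only if $g\ge13$, and for all $g\ge28$ the first of them has degree exactly $6g-15$.
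\end{abstract}
\maketitle

\section{Introduction}

The intersection cohomology of the Satake compactification $\Sat$ of the moduli space of principally polarized abelian varieties can be approached from two sides. Geometrically, it is a direct summand of the cohomology of every smooth projective toroidal compactification. Analytically, it is the $L^2$-cohomology of $\mathcal A_g$, by Looijenga~\cite{Lo} and Saper--Stern~\cite{SS}, and is therefore described by automorphic forms. It contains the tautological ring $R_g$ generated by the Chern classes of the Hodge bundle, whose Poincar\'e polynomial is $\prod_{i=1}^g(1+t^{2i})$. The basic question is for which $g$ and $j$ the inclusion
\begin{equation}\label{equ:incl}
R_g^j\subseteq IH^j(\Sat)
\end{equation}
is an equality.

Grushevsky and Hulek~\cite{GH} proved equality for $g\le4$, leaving open the case $(g,j)=(4,10)$. In his appendix to~\cite{HT}, Ta\"ibi described $IH^*(\Sat)$ in terms of level one cusp forms on general linear groups, a description which is explicit for $g\le11$. He showed that equality holds in all degrees for $g\le5$, and that it holds for $j<2g-2$ in every genus, this bound being sharp in general. More recently Canning, Petersen and Ta\"ibi~\cite{CPT} computed $IH^j(\Sat)$ for all $g$ and $j\le23$, and found that it vanishes for odd $j$ in this range.

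The purpose of this paper is to treat~\eqref{equ:incl} with no restriction on the genus or on the degree. Let $N_g$ be the number of self-dual cuspidal automorphic representations of $\op{PGL}_{12}$ over $\QQ$ of level one with infinitesimal character $\{\pm g,\pm(g-1),\dots,\pm(g-5)\}$. For $g\ge13$ define an odd integer $b_g$ by
\begin{equation}\label{equ:bg}
\begin{array}{r|cccccccccc}
g&13&14&15&16&17&18&19&20&21&24\\\hline
b_g&61&67&71&73&89&105&109&111&131&157
\end{array}
\end{equation}
and by $b_g=8g-31$ for all other $g$. Note that $b_g\le8g-31$ in every case.

\begin{thm}\label{thm:main}
The inclusion~\eqref{equ:incl} is strict if and only if either $j$ is even and $e_g\le j\le g(g+1)-e_g$, or $j$ is odd and $o_g\le j\le g(g+1)-o_g$. Here $e_g=\infty$ for $g\le5$, $e_7=18$, and $e_g=2g-2$ otherwise, while
$$
o_g=\begin{cases}
\infty&\text{if }g\le12,\\
b_g&\text{if }13\le g\le16,\\
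b_g&\text{if }17\le g\le27\text{ and }N_g=0,\\
6g-15&\text{if }17\le g\le27\text{ and }N_g>0,\\
6g-15&\text{if }g\ge28.
\end{cases}
$$
\end{thm}

The statement for even $j$ is a quick consequence of Ta\"ibi's work, and we include it to have the full picture. The new content is the value of $o_g$. It enlarges the range of odd vanishing from $j<2g-2$ to $j<6g-15$ for all $g\ge17$, shows that this is optimal for all $g\ge28$, and identifies $13$ as the first genus with odd intersection cohomology.

We have not evaluated the eleven numbers $N_{17},\dots,N_{27}$. They are given by Ta\"ibi's dimension formula for $\SO_{12}$ (see~\cite{T1,CT}), whose evaluation requires a computer. Outside these genera the theorem does not depend on $N_g$.

The main tool is the decomposition of $IH^*(\Sat)$ according to Arthur parameters. The cusp forms from which the parameters are built have been classified only in the range needed for $g\le12$. In higher genus we must therefore bound the odd degrees without knowing which forms exist, and then construct forms which attain the bound. The parity of a class turns out to depend on a root number, and this allows us to reach degree $6g-15$ with cusp forms on $\op{PGL}_8$. We count these using triality and the invariant theory of the Weyl group of $E_8$. The outcome is the following formula, in which $s_k=\dim S_k(\SL_2(\ZZ))$.

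\begin{prop}\label{prop:betti}
Let $\mathcal D=\{8,12,14,18,20,24,30\}$, let $\sigma_p$ be the $p$-th elementary symmetric function of the $t^d$ with $d\in\mathcal D$, and put
\begin{equation}\label{equ:series}
\sum_k c_kt^k=\frac{\sigma_4-\sigma_5+\sigma_6-\sigma_7}{\prod_{d\in\mathcal D}(1-t^d)}.
\end{equation}
Then for all $g\ge17$
$$
\dim IH^{6g-15}(\Sat)=32N_g+16\,(c_{2g-4}\,s_{2g-6}+c_{2g-6}\,s_{2g-2}).
$$
\end{prop}

The series~\eqref{equ:series} begins with $t^{52}$, and this is the origin of the bound $g\ge28$.

Like the automorphic results quoted above, ours rest on Arthur's endoscopic classification~\cite{Ar}. We refer to the introduction of~\cite{CPT} for the dependence of that classification on the weighted fundamental lemma.

\section{The spectral decomposition}\label{sec:spectral}

In this section we collect the known results that we use. A {\em form} of dimension $N$ will mean a self-dual algebraic cuspidal automorphic representation of $\op{PGL}_N$ over $\QQ$, of level one, whose infinitesimal character has $N$ distinct eigenvalues. The {\em weights} of a form are the $\lfloor N/2\rfloor$ positive eigenvalues. Either they all lie in $\frac12+\ZZ$ and the form is {\em symplectic}, or they all lie in $\ZZ$ and the form is {\em orthogonal}. The only form of dimension one is the trivial form $1$, which is orthogonal.

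\begin{prop}[{see~\cite[Chapters 1, 3 and 4]{CR}}]\label{prop:small}
\leavevmode
\begin{itemize}
\item[(1)] The symplectic forms with a single weight $v/2$ correspond to the normalized eigenforms in $S_{v+1}(\SL_2(\ZZ))$. We write $\Delta_v$ for any of them. They exist exactly for odd $v\ge11$, $v\ne13$.
\item[(2)] An orthogonal form of even dimension has an even number of weights.
\item[(3)] The forms of dimension $3$ and weight $v$ are the $\Sym^2\Delta_v$.
\item[(4)] The orthogonal forms of dimension $4$ with weights $w>w'$ are the $\Delta_{w+w'}\otimes\Delta_{w-w'}$. In particular $w-w'\ge11$.
\end{itemize}
\end{prop}

\begin{thm}[{\cite[Theorem F]{CL}, \cite[Theorems 3 and 5]{CT}}]\label{thm:list}
Consider a form of dimension at least $4$ whose weights are at most $12$. If it is orthogonal, its weights are
$$(12,8,4),\qquad(12,9,5,2)\qquad\text{or}\qquad(12,10,7,1).$$
If it is symplectic, its weights multiplied by $2$ are one of
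\begin{gather*}
(19,7),\ (21,5),\ (21,9),\ (21,13),\ (23,7),\ (23,9),\ (23,13),\\
(23,13,5),\ (23,15,3),\ (23,15,7),\ (23,17,5),\ (23,17,9),\\
(23,19,3),\ (23,19,11),\ (23,21,17,11,3).
\end{gather*}
\end{thm}

A {\em parameter} of genus $g$ is an unordered formal sum
$$\psi=\pi_0[d_0]\oplus\dots\oplus\pi_r[d_r],$$
with forms $\pi_i$ and integers $d_i\ge1$, satisfying the following condition. Let $w$ run through all eigenvalues of the infinitesimal characters of all the $\pi_i$, and let $0\le l<d_i$. Then the numbers $w+\frac{d_i-1}2-l$ are the integers $-g,\dots,g$, each occurring once. We abbreviate $1[d]$ to $[d]$ and $\pi[1]$ to $\pi$.

Thus $d_i$ is even exactly when $\pi_i$ is symplectic. Exactly one $\pi_i$ has odd dimension, and we take it to be $\pi_0$. Throughout we write
$$d_0=2h+1,\qquad m=g-h.$$
Each weight of $\pi_i$ is the midpoint of a set of $d_i$ consecutive integers, which we call a {\em segment} of $\pi_i$. The segments of $\psi$ partition the set $\{h+1,\dots,g\}$, which has $m$ elements.

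For $i\ge1$ let $I_i$ be the union of the segments of $\pi_i$. Its cardinality is even by Proposition~\ref{prop:small}(2). Let $f_i$ be the number of odd elements of $I_i$, and put
$$
\eps_i=\prod_{j\ne i}\eps(\pi_i\times\pi_j)^{\min(d_i,d_j)},
$$
where $\eps(\pi_i\times\pi_j)$ is the Rankin--Selberg root number. Finally, put $\mu(x)=2x$ for $1\le x\le h$, and $\mu(x)=2(x-w)$ if $x$ lies in the segment with midpoint $w$.

\begin{thm}[{Ta\"ibi, \cite[Appendix]{HT} and \cite[Theorems 4.7.2 and 7.1.3]{T3}}]\label{thm:spectral}
There is a graded decomposition
$$IH^*(\Sat,\CC)=\bigoplus_\psi H_\psi$$
over all parameters of genus $g$. Each $H_\psi$ is a representation of $\SL_2$, whose weight $l$ subspace is its part of degree $g(g+1)/2+l$. It has a homogeneous basis indexed by the vectors $\eta\in\{\pm1\}^g$ with
\begin{equation}\label{equ:admissible}
\prod_{x\in I_i}\eta_x=(-1)^{f_i}\eps_i\qquad\text{for }i=1,\dots,r,
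\end{equation}
and the degree of $\eta$ is $\frac{g(g+1)}2-\frac12\sum_x\eta_x\mu(x)$.
\end{thm}

\begin{rem}
In the references $H_\psi$ appears as the tensor product of the spin representation attached to $\pi_0[d_0]$ and one half-spin representation for each other summand. We have written out its basis of weight vectors. As an example, in genus $7$ the parameters $[15]$ and $[7]\oplus\Delta_{11}[4]$ contribute $7$ and $6$ dimensions to degree $22$, in agreement with the total of $13$ found in~\cite{CPT}.
\end{rem}

In level one the root numbers are purely archimedean, see~\cite[\S8.2]{CL}. Write $J_v$ for the two-dimensional representation of the real Weil group belonging to the weight $v/2$. Then $\eps(J_v)=(\sqrt{-1})^{v+1}$ and $J_v\otimes J_{v'}=J_{v+v'}\oplus J_{|v-v'|}$. Hence, for $\pi$ symplectic with weights $w$ and $\pi'$ orthogonal with weights $w'$,
\begin{equation}\label{equ:root}
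\eps(\pi\times\pi')=(-1)^{\#\{(w,w')\,:\,w<w'\}}\cdot\Big(\prod_w(-1)^{w+1/2}\Big)^{\dim\pi'}.
\end{equation}

\section{The mechanics of the spectral decomposition}

We now find the degrees to which a given parameter contributes. Let $\nu(\psi)$ be the number of $i$ such that $d_i$ is even and $\eps_i=-1$. For even $d_i$ the definition of $\eps_i$ simplifies to
\begin{equation}\label{equ:epsi}
\eps_i=\prod_{j:\ d_j\text{ odd},\ d_j<d_i}\eps(\pi_i\times\pi_j).
\end{equation}
We set
\begin{equation}\label{equ:k}
k(\psi)=mg-\frac{m(m-1)}2-\sum_S\Big\lfloor\frac{|S|^2}4\Big\rfloor+\nu(\psi),
\end{equation}
where $S$ runs through the segments of $\psi$. Without the term $\nu(\psi)$ this is the lower bound for the degree given in~\cite[\S2]{CPT}. We need the exact value, since we have to control its parity.

\begin{lm}\label{lm:degree}
The space $H_\psi$ is non-zero exactly in the degrees
$$k(\psi),\ k(\psi)+2,\ \dots,\ g(g+1)-k(\psi).$$
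If all segments of $\psi$ have even length, then $k(\psi)\equiv\nu(\psi)\bmod2$.
\end{lm}

\begin{proof}
Choose $\eta^0$ with $\eta^0_x\mu(x)\ge0$ for all $x$. For a segment $S$ we have $\frac12\sum_{x\in S}|\mu(x)|=\lfloor|S|^2/4\rfloor$, so the degree formula assigns to $\eta^0$ the value $k(\psi)-\nu(\psi)$. Changing the sign of $\eta^0$ at $x$ raises this value by $|\mu(x)|$, which is odd exactly when $x$ lies in a segment of even length.

If $i\ge1$ and $d_i$ is odd, then $\mu$ vanishes somewhere on $I_i$, and the $i$-th condition in~\eqref{equ:admissible} can be met without raising the degree. If $d_i$ is even, then
$$\prod_{x\in I_i}\eta^0_x=(-1)^{|I_i|/2}=(-1)^{f_i}.$$
The $i$-th condition then says that the number of sign changes in $I_i$ is even if $\eps_i=1$ and odd if $\eps_i=-1$. The minimum of $|\mu|$ on such an $I_i$ is $1$. Thus the lowest degree of $H_\psi$ is $k(\psi)$, and all its degrees have the same parity. The first claim follows because $H_\psi$ is a representation of $\SL_2$.

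The number $k(\psi)-\nu(\psi)$ is the sum of $\sum_{x\in S}x-\lfloor|S|^2/4\rfloor$ over all segments. For a segment of even length $d$ and midpoint $w$ this term is $\frac d2(2w-\frac d2)$, which is even since $2w$ is odd.
\end{proof}

The summand $H_{[2g+1]}$ has the same Poincar\'e polynomial as $R_g$. So the first sentence of Theorem~\ref{thm:main} holds if we define $e_g$ and $o_g$ to be the smallest even and the smallest odd value of $k(\psi)$ for $\psi\ne[2g+1]$, with the value $\infty$ if there is none. It remains to compute these minima. The even one is easy, and the argument is essentially that of~\cite[Appendix]{HT}.

\begin{prop}\label{prop:even}
We have $e_g=\infty$ for $g\le5$, $e_7=18$, and $e_g=2g-2$ otherwise.
\end{prop}

\begin{proof}
The only non-trivial form with weights at most $7$ is $\Delta_{11}$. Thus $[2g+1]$ is the only parameter for $g\le5$. For $g=7$ the only other one is $[7]\oplus\Delta_{11}[4]$, which has $k=18$.

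In the remaining genera $[2g-3]\oplus\Delta_{2g-1}[2]$ exists and has $k=2g-2$. The case $m=1$ does not occur, since the single segment would belong to $\pi_0$, forcing $h=0$ and $g=1$. For $2\le m\le g$ we have $k(\psi)\ge mg-\frac{m(m-1)}2-\frac{m^2}4$. This function is concave in $m$, and its values at the endpoints are $2g-2$ and $g(g+2)/4\ge2g-2$.
\end{proof}

\section{Invariants of $W(E_8)$: an intermediate step}\label{sec:E8}

In this section we construct the forms of dimension $8$ that will give classes of odd degree. Let $W$ be the Weyl group of $E_8$ and let $W^+=W\cap\SO(8)$. For even $a,b,c\ge0$ let $V(a,b,c)$ be the irreducible representation of $\op{PSO}(8)$ with highest weight
$$
a\,(1,0,0,0)+\tfrac b2\,(1,1,1,-1)+\tfrac c2\,(1,1,1,1),
$$
and put $i(a,b,c)=\dim V(a,b,c)^{W^+}$. The following lemma is classical. Triality was applied to automorphic forms on the $E_8$ lattice in~\cite[\S5.4]{CL}.

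\begin{lm}\label{lm:triality}
The number $i(a,b,c)$ is symmetric in $a,b,c$.
\end{lm}

\begin{proof}
Outer automorphisms of $\op{PSO}(8)$ permute $a,b,c$. So it suffices to show that the automorphisms preserving $W^+/\pm1$ surject onto the outer automorphism group $S_3$. Conjugation by a reflection in $W$ exchanges $b$ and $c$.

Now realize the $E_8$ lattice as the ring of integral octonions, with the roots as its units, see~\cite{CS}. The reflection in a root $\alpha$ is $x\mapsto-\alpha\bar x\alpha$, so $W^+$ is generated by the maps $x\mapsto\alpha x\alpha$. The triality relation $\gamma(xy)=\gamma_1(x)\gamma_2(y)$ defines an automorphism $\gamma\mapsto\gamma_1$ of $\op{PSO}(8)$ which moves the vector node of the Dynkin diagram. By the Moufang identity $\alpha(xy)\alpha=(\alpha x)(y\alpha)$, it sends the above generators to left multiplications by units. These preserve the lattice, and hence lie in $W^+$.
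\end{proof}

Let $O(w_1,\dots,w_4)$ be the number of orthogonal forms of dimension $8$ with weights $w_1>\dots>w_4>0$. Chenevier and Renard~\cite[Chapter 7]{CR} related these numbers to invariants of $W^+$, using a multiplicity formula later proved in~\cite{T2}. The statement we need is the following. In the representation of $\SO(8)$ with highest weight $(w_1-3,w_2-2,w_3-1,w_4)$, the $W^+$-invariants have a basis indexed by some of the sums $\bigoplus\pi_i[d_i]$ with eigenvalues $\pm w_1,\dots,\pm w_4$. Every sum consisting of a single term $\pi[1]$ occurs, and it occurs once.

\begin{lm}\label{lm:count}
For $g\ge8$ we have
\begin{align*}
O(g,g-1,g-2,g-5)&=i(2g-8,0,2),\\
O(g,g-3,g-4,g-5)&=i(2g-10,0,2),\\
O(g,g-1,g-2,g-7)&=i(2g-10,0,4).
\end{align*}
\end{lm}

\begin{proof}
In each case one of the four weights is adjacent to none of the others. In a sum $\bigoplus\pi_i[d_i]$ as above it must come from a term with $d_i=1$. This $\pi_i$ is orthogonal and does not have the eigenvalue $0$, so its dimension is $4$ or $8$. Dimension $4$ is excluded by Proposition~\ref{prop:small}(4). Hence the three numbers are $i(0,2,2g-8)$, $i(2,0,2g-10)$ and $i(0,4,2g-10)$, and we apply Lemma~\ref{lm:triality}.
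\end{proof}

Triality has moved the large entry to the first position, where it is the degree of a polynomial on $\CC^8$. We can now use that $W$ is a reflection group, with degrees $\{2\}\cup\mathcal D$.

\begin{prop}\label{prop:solomon}
For even $a\ge0$ we have $i(a,0,2)=c_{a+4}$, with $c_k$ as in~\eqref{equ:series}. For even $k$ we have $c_k\ne0$ if and only if $k\ge52$ and $k\ne56$.
\end{prop}

\begin{proof}
Let $C\subset\CC^8$ be the isotropic cone, and let $Q\subset\mathbb P^7$ be the corresponding quadric. The bundle $\Omega_Q^3(a+4)$ is the twist by $\mathcal O(a+1)$ of the bundle with fiber $\bigwedge^3(x^\perp/x)^*$ at $[x]$. It is the sum of two irreducible homogeneous bundles, and the Borel--Weil theorem gives
$$H^0(Q,\Omega^3_Q(a+4))=V(a,0,2)\oplus V(a,2,0).$$
Reflections exchange the two summands, so $i(a,0,2)$ is the dimension of the $W$-invariants in this space. These are the $W$-invariant $3$-forms on $C\setminus\{0\}$ which are homogeneous of degree $a+4$ and are killed by the contraction $\iota$ with the Euler vector field.

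By Chevalley's theorem $C/W=\CC^7$, with coordinates of degrees $d\in\mathcal D$. As both $C\setminus\{0\}$ and its quotient are smooth, the stabilizers act on the tangent spaces as reflection groups. By Solomon's theorem~\cite{So}, the invariant differential forms of a reflection group are exactly the pullbacks of the forms on the quotient. Applying this locally, and extending over the origin of $\CC^7$, we find that $i(a,0,2)$ is the dimension of the degree $a+4$ part of the kernel $K$ of $\iota$ on polynomial $3$-forms on $\CC^7$. The Koszul resolution
$$0\to\Omega^7\to\Omega^6\to\Omega^5\to\Omega^4\to K\to0$$
shows that the Hilbert series of $K$ is~\eqref{equ:series}.

Since $\iota$ does not kill any monomial $4$-form, $c_k\ne0$ if and only if $\Omega^4$ is non-zero in degree $k$. This means that $k$ is a sum of elements of $\mathcal D$, at least four of which are distinct. The smallest such sums are $52,54,58$. Another one is $64=12+14+18+20$. Adding multiples of $8$ to these four gives every even $k\ge52$ other than $56$.
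\end{proof}

The next proposition is needed only for $g=22,23,25,26,27$.

\begin{prop}\label{prop:hessian}
We have $i(a,0,4)\ne0$ for $a=34,36,40,42,44$.
\end{prop}

\begin{proof}
Let $U$ run through one of the two families of maximal isotropic subspaces of $\CC^8$. They are exchanged by reflections, so the choice does not matter. By Borel--Weil, $i(a,0,4)$ is the dimension of the space of $W^+$-invariant algebraic families of polynomials of degree $a$ on $U$ with values in $(\det U^*)^{\otimes2}$.

Put $F_d(x)=\sum_\alpha(\alpha,x)^d$, the sum being over the roots of $E_8$. Then
$$
M_d=\frac{\partial}{\partial t}\Big|_{t=0}\det\op{Hess}\big((F_8+tF_d)|_U\big)
$$
is such a family, with $a=d+16$. We will find one $U$ on which $F_8$, $F_{12}$, $M_{12}$ and $M_{18}$ are all non-zero. The products $M_{18}$, $F_8M_{12}$, $F_{12}M_{12}$, $F_8M_{18}$ and $F_8^2M_{12}$ then prove the proposition.

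We use the subsystem $A_2\times E_6$. The roots of $E_8$ outside it are the $\pm(\beta_j+\omega)$, where $\beta_0,\beta_1,\beta_2$ and the $27$ vectors $\omega$ are the weights of minuscule representations of $A_2$ and $E_6$. Let $\zeta$ be a primitive cube root of unity, and let $x_0\in A_2\otimes\CC$ be the isotropic vector with $(\beta_j,x_0)=\zeta^j$. The roots of $A_2$ take the values $\pm\sqrt{-3}\,\zeta^j$ on $x_0$. Hence for $d=12,18$
$$F_d(x_0)=6(-3)^{d/2}+162\ne0.$$
Put $p_l(y)=\sum_\omega(\omega,y)^l$ for $y\in E_6\otimes\CC$. Let $U'\subset E_6\otimes\CC$ be an isotropic $3$-space, and let $U=\CC x_0\oplus U'$. Since $p_2$ vanishes on $U'$, the binomial theorem gives, for $y\in U'$,
$$F_8(zx_0+y)=336\,z^3p_5(y)+(\text{terms of degree $8$ in $y$}).$$
Grade polynomials on $U$ by their degree in $y$. The expression $M_d$ is cubic in $F_8$ and linear in $F_d$, and each of its terms involves six derivatives with respect to $y$. Its part of degree $9$ in $y$ is therefore obtained from the lowest terms $336z^3p_5$ and $F_d(x_0)z^d$ alone. It equals
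$$d(d-1)F_d(x_0)z^{d-2}\,(336z^3)^3\,\det\op{Hess}(p_5|_{U'}).$$
It remains to find $U'$ for which the last factor is non-zero.

The value of $p_5$ at one of the $\omega$ is $(4^5+16-10\cdot2^5)/3^5\ne0$. So $p_5$ is a basic invariant of $W(E_6)$, and $dp_5$ does not vanish at any point outside the reflecting hyperplanes. Take an element of order $9$ in $W(E_6)$. Its characteristic polynomial is the ninth cyclotomic polynomial. Let $v_l$ be an eigenvector with eigenvalue $\exp(2\pi\sqrt{-1}\,l/9)$, for $l$ prime to $3$, and let $y_l$ be the dual coordinates. As the characteristic polynomial is irreducible over $\QQ$, no $v_l$ is orthogonal to a root. Thus $p_5$ contains a monomial $y_l^4y_{l'}$ for every $l$, and invariance forces $4l+l'\equiv0\bmod9$.

The space $U'=\langle v_1,v_2,v_4\rangle$ is isotropic. Listing the invariant monomials of degree $5$ on it, we get
$$p_5|_{U'}=Ay_1y_2^4+By_2y_4^4+B'y_1^3y_2y_4,$$
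where $AB\ne0$ by what we just saw. On $y_1=0$ the Hessian determinant is $-192A^2B\,y_2^7y_4^2\ne0$.
\end{proof}

\section{Computation of the odd degrees for $g\le12$}

For $g\le11$ the following can also be read off from~\cite[Appendix]{HT}.

\begin{prop}\label{prop:low}
If $g\le12$, then $k(\psi)$ is even for every parameter $\psi$.
\end{prop}

\begin{proof}
We use Proposition~\ref{prop:small} and Theorem~\ref{thm:list} throughout.

Suppose first that an orthogonal form with largest weight $12$ occurs. Then its segments have length one, and there is no second such form. In the three cases of Theorem~\ref{thm:list}, the set $\{5,6,7\}$, $\{6,7,8\}$ or $\{2,\dots,6\}$ is a union of segments of the other forms. One of these segments has odd length. This is impossible, as the only other non-trivial orthogonal form available is $\Sym^2\Delta_{11}$, of weight $11$.

Suppose next that $\pi_0=\Sym^2\Delta_{11}$. All other segments have even length, so $(g,h)$ is $(11,0)$ or $(12,1)$, and these segments partition $\{1,\dots,10\}$ or $\{2,\dots,9\}$ respectively. The only form with several weights that fits is the one with weights $19/2$ and $7/2$, with segments $\{9,10\}$ and $\{3,4\}$. So the segment containing $h+1$ belongs to some $\Delta_v$. Its midpoint is then at least $11/2$, and it fills the whole set. Thus $\psi$ is
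$$\Sym^2\Delta_{11}\oplus\Delta_{11}[10]\qquad\text{or}\qquad\Sym^2\Delta_{11}[3]\oplus\Delta_{11}[8].$$
Both have $\nu=1$ by~\eqref{equ:root}, and $k$ is $42$ or $60$.

In the remaining case $\pi_0=1$ and all segments have even length. By Lemma~\ref{lm:degree} it suffices to exclude $\eps_i=-1$. By~\eqref{equ:root} and~\eqref{equ:epsi}, this would mean that $d_i>2h+1$ and that the product of $(-1)^{w+1/2}$ over the weights of $\pi_i$ is $-1$. Every segment starts at an integer congruent to $h+1$ modulo $2$, so $w+\frac12\equiv h+1+\frac{d_i}2\bmod2$. Hence $d_i/2\equiv h\bmod2$, and $d_i\ge2h+4$. The weights of $\pi_i$ are then at most $21/2$, and the sign condition leaves only $\Delta_{17}$ and $\Delta_{21}$. So the segment $S$ of $\pi_i$ and the value of $h$ are among the following:
$$
\begin{array}{r|cccc}
S&\{5,\dots,12\}&\{6,\dots,11\}&\{7,\dots,10\}&\{9,\dots,12\}\\\hline
h&0\text{ or }2&1&0&0
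\end{array}
$$
In each case the segment starting at $h+1$ lies below $S$ and has midpoint at most $9/2$. A form with such a weight also has a weight of at least $19/2$, and hence a segment above $S$. This forces $S=\{7,\dots,10\}$, and the segment above it is $\{11,12\}$. So all segments with midpoint at most $9/2$ belong to a single form and have length $2$. This applies to the segment starting at $1$, and then to the segment starting at $3$. But no form in Theorem~\ref{thm:list} has both weights $3/2$ and $7/2$.
\end{proof}

\section{Computation of the odd degrees for $g\ge13$}

We first list the parameters which can contribute to an odd degree below $b_g$. The only information on forms used here is Proposition~\ref{prop:small}.

\begin{prop}\label{prop:classify}
Let $g\ge13$. Every parameter of one of the following types has $k(\psi)=6g-15$:
\begin{equation}\label{equ:types}
\begin{array}{l|c|l}
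\psi&\dim\pi&\text{weights of }\pi\\\hline
{}[2g-11]\oplus\pi&12&g,\ g-1,\ \dots,\ g-5\\
{}[2g-11]\oplus\pi\oplus\Delta_{2g-7}[2]&8&g,\ g-1,\ g-2,\ g-5\\
{}[2g-11]\oplus\pi\oplus\Delta_{2g-3}[2]&8&g,\ g-3,\ g-4,\ g-5
\end{array}
\end{equation}
Every other parameter for which $k(\psi)$ is odd has $k(\psi)\ge b_g$.
\end{prop}

\begin{proof}
We distinguish four cases.

\smallskip
{\em Case 1: $m\le8$.} Here $d_0\ge11>m$. Hence $\pi_0=1$, and $\pi_0$ does not enter~\eqref{equ:epsi}. If all other $\pi_i$ are symplectic, then $\nu=0$ and $k$ is even by Lemma~\ref{lm:degree}.

Otherwise let $\pi_i$ be orthogonal, with $i\ge1$. It has at least four weights by Proposition~\ref{prop:small}(2) and (4), and so $d_i=1$. Since all $|I_j|$ are even, $m$ is $4$, $6$ or $8$. If $m=4$, then $k=4g-6$ is even. If $m=8$, the segments of length greater than one have at most four elements in total. Then $k\ge8g-32$, and an odd $k$ is at least $8g-31\ge b_g$.

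If $m=6$, there are two possibilities. Either $\pi_i$ has six weights, and $k=6g-15$. Or it has four weights, there is one further summand $\Delta_v[2]$, and $k=6g-16+\nu$. By~\eqref{equ:root} we then have $\nu=1$ exactly when one or three weights of $\pi_i$ exceed $v/2$. This gives the three types in~\eqref{equ:types}.

\smallskip
{\em Case 2: $m\ge9$, and there is only one segment.} If $m$ is odd, then $\psi=\Sym^2\Delta_{2h+1}[2h+1]$, with $g=3h+1$ and $h\ge5$. Here $k=3h^2+3h+1$. For $h=5$ this is $91>b_{16}$, and for $h\ge6$ it exceeds $24h-23=8g-31$.

If $m$ is even, then
\begin{equation}\label{equ:familyI}
\psi=[2h+1]\oplus\Delta_{g+h+1}[g-h].
\end{equation}
By Lemma~\ref{lm:degree}, \eqref{equ:root} and~\eqref{equ:epsi}, $k$ is odd exactly when $3h+1<g$ and $g+h\equiv0\bmod4$. In that case
$$k=\tfrac14(g-h)(g+3h+2)+1.$$
This increases with $h$ in the range $3h+1<g$, so it is smallest for the $h\in\{0,1,2,3\}$ with $4\mid g+h$. The resulting values are
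$$
\begin{array}{r|cccccccccccc}
g&13&14&15&16&17&18&19&20&21&22&23&24\\\hline
k&61&67&71&73&99&105&109&111&145&151&155&157
\end{array}
$$
and all of them are at least $b_g$. For $g\ge25$ we have $k\ge\frac14g(g+2)+1>8g-31$.

\smallskip
{\em Case 3: $m\ge9$, and the segments have lengths $1$ and $m-1$.} The two segments belong to different forms, each with a single weight. By Proposition~\ref{prop:small}(2) the short one belongs to $\pi_0$, so $h=0$. By Proposition~\ref{prop:small}(3) it is $\{g\}$ and not $\{1\}$. Thus
\begin{equation}\label{equ:familyII}
\psi=\Sym^2\Delta_g\oplus\Delta_g[g-1],
\end{equation}
where the two eigenforms may differ, $g$ is odd and $g\ne13$. By~\eqref{equ:root} we have $\eps_1=(-1)^{(g-1)/2}$. If $g\equiv3\bmod4$, then $k=\frac14(g+1)(g+3)$ is even. If $g\equiv1\bmod4$, then $k=\frac14(g^2+4g-1)$. This equals $b_g$ for $g=17$ and $g=21$, and exceeds $8g-31$ for $g\ge25$.

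\smallskip
{\em Case 4: $m\ge9$, and all segments have length at most $m-2$.} Then $\sum_S|S|^2\le(m-2)^2+4$, and so
$$k(\psi)\ge\varphi(m):=mg-\frac{m(m-1)}2-\frac{(m-2)^2}4-1.$$
The function $\varphi$ is concave, with
$$\varphi(9)=9g-\tfrac{197}4,\qquad\varphi(g)=\tfrac14(g^2+6g-8).$$
For $g\ge20$ both values exceed $8g-33\ge b_g-2$. For $13\le g\le19$ the smaller one is $\varphi(g)$, and we have
$$
\begin{array}{r|ccccccc}
g&13&14&15&16&17&18&19\\\hline
\lceil\varphi(g)\rceil&60&68&77&86&96&106&117\\
b_g-2&59&65&69&71&87&103&107
\end{array}
$$
So $k(\psi)>b_g-2$ for all $g$. Since $b_g$ is odd, an odd $k(\psi)$ is at least $b_g$.
\end{proof}

\begin{prop}\label{prop:attained}
For $13\le g\le27$ there is a parameter with $k(\psi)=b_g$.
\end{prop}

\begin{proof}
For $g=13,14,15,16,18,19,20,24$ take~\eqref{equ:familyI} with $h\le3$ and $4\mid g+h$. The forms required are $\Delta_{17}$, $\Delta_{21}$ and $\Delta_{25}$, which exist. For $g=17,21$ take~\eqref{equ:familyII}.

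For $g=22,23,25,26,27$, Lemma~\ref{lm:count} and Proposition~\ref{prop:hessian} give an orthogonal form $\pi$ of dimension $8$ with weights $g,g-1,g-2,g-7$. Put
$$\psi=[2g-15]\oplus\pi\oplus\Delta_{2g-9}[4].$$
Three weights of $\pi$ exceed $g-\frac92$, so $\nu=1$ and $k=8g-28-4+1=b_g$.
\end{proof}

We can now assemble the results stated in the introduction.

\begin{proof}[Proof of Proposition~\ref{prop:betti}]
For $g\ge17$ we have $6g-15<b_g$. By Lemma~\ref{lm:degree} and Proposition~\ref{prop:classify}, the parameters contributing to degree $6g-15$ are exactly those in~\eqref{equ:types}. By Lemma~\ref{lm:count} and Proposition~\ref{prop:solomon}, the numbers of parameters of the three types are $N_g$, $c_{2g-4}s_{2g-6}$ and $c_{2g-6}s_{2g-2}$.

A basis vector $\eta$ of lowest degree in $H_\psi$ has $\eta_x=1$ for $x\le h$. Its signs at the weights of $\pi$ are restricted only by~\eqref{equ:admissible}. This leaves $2^5$ choices for the first type and $2^3$ for the other two. For the latter there are also two choices on the segment of length two. So the three types contribute $32$, $16$ and $16$ dimensions per parameter.
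\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lm:degree} and Propositions~\ref{prop:even} and~\ref{prop:low}, it remains to compute $o_g$ for $g\ge13$. For $13\le g\le16$ we have $b_g<6g-15$, and so $o_g=b_g$ by Propositions~\ref{prop:classify} and~\ref{prop:attained}.

For $g\ge17$, Proposition~\ref{prop:classify} shows that $o_g=6g-15$ if $IH^{6g-15}(\Sat)\ne0$, and that $o_g\ge b_g$ otherwise. If $g\le27$, then $c_{2g-4}=c_{2g-6}=0$ by Proposition~\ref{prop:solomon}, so this group is non-zero exactly when $N_g>0$. When it vanishes, $o_g=b_g$ by Proposition~\ref{prop:attained}.

Finally let $g\ge28$. Then $s_{2g-6}$ and $s_{2g-2}$ are positive. By Proposition~\ref{prop:solomon} we have $c_{2g-4}>0$ unless $g=30$, in which case $c_{2g-6}=c_{54}>0$. Hence $IH^{6g-15}(\Sat)\ne0$ by Proposition~\ref{prop:betti}, and $o_g=6g-15$.
\end{proof}

\begin{rem}
By the decomposition theorem, applied as in~\cite{GH}, it follows that for $g\ge13$ every smooth projective toroidal compactification of the stack $\mathcal A_g$ has non-zero rational cohomology in each odd degree between $o_g$ and $g(g+1)-o_g$.
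\end{rem}

\end{document}
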